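\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Hc}{H_{\rm com}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{The index of lattice Dirac operators\\ and positivity of the Wilson term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi that the massive Dirac operators on a flat torus and their Wilson discretizations define the same $K^1$ class, so that the continuum index is an $\eta$ invariant on the lattice. The proof needs no elliptic estimate on the lattice and takes no continuum limit. We extend lattice fields as step functions, control their jumps by the positivity of the Wilson term, and integrate by parts once. The argument is quantitative: at lattice spacing $a$, the index formula holds for every mass $M$ between a constant times $a$ and a constant times $1/a$.
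\end{abstract}

\section{Introduction}

In lattice gauge theory a Dirac operator is replaced by a finite matrix, and it is not obvious that this matrix remembers the index. Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{AFFMOY} showed that the Wilson Dirac operator \cite{Wilson} on a flat torus does, at the level of $K$-theory. They coupled the lattice and continuum operators into a single operator $\Hc(m,t)$, with mass $m$ and coupling $t$, and proved that it is invertible along a suitable path in the $(m,t)$ plane when the lattice spacing $a$ is small. The purpose of this work is to give a simpler proof of their theorem, under the same hypotheses.

The proof in \cite{AFFMOY} uses a multilinear interpolation of lattice fields, four propositions on its boundedness and convergence, and an elliptic estimate for the Wilson Dirac operator that is uniform in $a$. The Rellich theorem and a passage to weak limits then give a contradiction. We replace these ingredients by three steps.

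First, we extend a lattice field $v$ to the torus as a step function, which is an exact isometry. An integration by parts compares the two Dirac operators against a continuum field $u$. The error involves only the jumps of $v$ and one derivative of $u$.

Next, we note that the squared jumps of $v$ add up to $4a$ times the expectation value of the Wilson term. For a normalized zero mode of $\Hc(m,t)$ this expectation value is exactly $-m$, so the jumps are $O(\sqrt a)$.

Then we take for $u$ the continuum component of the same zero mode, suitably rescaled. The integration by parts turns into the inequality $1\le O(\sqrt a)$, and so there is no zero mode. The bound $O(\sqrt a)$ on the jumps is weaker than the bound $O(a)$ given by the lattice elliptic estimate, and it gives no compactness. It is enough because the only derivative in the argument falls on $u$.

Let us compare this with other approaches. The relation between the index and the spectral flow of the Wilson Dirac operator was observed in \cite{Itoh}. The index formula was proved by Adams \cite{Adams} through the continuum limit of the index density, by Yamashita \cite{Yamashita} through an algebraic index theorem, and by Kubota \cite{Kubota} through higher index theory. The closest works are \cite{AFFMOY} and its two successors. The paper \cite{APS} applies the same interpolation and elliptic estimate to domain-wall fermions. Furuta and Matsuo \cite{FM} avoid interpolation by studying integral operators on a closed manifold in place of lattice operators, and they also rely on a uniform elliptic estimate and a Rellich-type theorem. Norm resolvent convergence of Dirac operators with a Wilson term on Euclidean lattices is proved in \cite{CGJ,Nakamura}.

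Several ideas below are borrowed. The operator $\Hc$ and its role in $K$-theory are due to \cite{AFFMOY}. Extension and averaging over cells by parallel transport were used for connection Laplacians in \cite{BIKL} and appear in the compactness proof of \cite{FM}; see also \cite{SU} for step functions and discrete Dirac operators. Bounding jumps by dissipation, at the cost of half an order in $a$, is a standard device for upwind finite volume schemes \cite{VV}. Indeed, without a gauge field the Wilson Dirac operator is the upwind discretization of the Dirac operator. Our contribution is to show that this device, applied to a zero mode of $\Hc$, proves the whole theorem.

In Sec.~\ref{sec:K} we recall the little that we need about $K^1$. Sec.~\ref{sec:setup} fixes the setting and states the theorems, and Sec.~\ref{sec:proof} proves them. No lemma of \cite{AFFMOY} is assumed. Sec.~\ref{sec:overlap} treats the overlap Dirac operator, and Sec.~\ref{sec:summary} contains closing remarks.

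\section{Families of operators and the $K^1$ group}
\label{sec:K}

Fix $M>0$ and put $X=[-M,M]$ and $A=\{-M,M\}$. We use the definition of $K^1(X,A)$ in \cite[Sec.~2]{AFFMOY}. An element is represented by a Hilbert space $\HH$ and a continuous family $h(m)$, $m\in X$, of self-adjoint Fredholm operators with trivial kernel for $m\in A$. For unbounded operators, continuity means Riesz continuity, that is, norm continuity of $h(1+h^2)^{-1/2}$.

By that definition, $[(\HH,h)]=[(\HH',h')]$ holds if there is a continuous family $\tilde h(m,t)$, $(m,t)\in X\times[0,1]$, of self-adjoint Fredholm operators on $\HH\oplus\HH'$ which starts from $\tilde h(m,0)=-h(m)\oplus h'(m)$ and has trivial kernel on the staple
\[
\Sigma:=(A\times[0,1])\cup(X\times\{1\}).
\]
To check continuity we use a standard fact \cite[Proposition~2.2]{Lesch}: for a fixed self-adjoint operator $T$, the map $V\mapsto T+V$ is continuous from the bounded self-adjoint operators with the norm topology to the Riesz topology.

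For an invertible Hermitian matrix $S$, we write $\eta(S)$ for the number of positive eigenvalues minus the number of negative ones. It is constant along continuous paths of invertible Hermitian matrices.

\section{Lattice approximation and the main theorem}
\label{sec:setup}

\subsection{The continuum Dirac operator}

Let $T^n=\R^n/\Z^n$ be the flat torus. The continuum data are those of \cite{AFFMOY}:
\begin{itemize}
\item a smooth Hermitian vector bundle $E\to T^n$;
\item smooth, self-adjoint, mutually anticommuting endomorphisms $\gamma,c_1,\dots,c_n$ of $E$, each with square $1$;
\item generalized link variables, that is, unitary maps $U(x,y):E_y\to E_x$, defined and smooth for $|x-y|<a_0$, which intertwine $\gamma$ and each $c_i$ and satisfy $U(x,x)=1$ and $U(y,x)=U(x,y)^{-1}$.
\end{itemize}
We may assume $a_0<1/2$. Throughout, the letter $C$ and the constants in $O(\cdot)$ depend only on these data.

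Let $B=\{\pm e_1,\dots,\pm e_n\}$ be the set of signed coordinate vectors. For $e\in B$ put
\[
(\nabla_e u)(x):=\frac{d}{ds}\Big|_{s=0}U(x,x+se)\,u(x+se).
\]
This defines a unitary connection which commutes with $\gamma$ and the $c_i$. Let $\HH=L^2(E)$, with norm $\|\cdot\|$, and give $L^2_1(E)$ the norm $\|u\|_1^2=\|u\|^2+\sum_i\|\nabla_{e_i}u\|^2$. The Dirac operator, its massive family and its index are
\[
D:=\sum_i c_i\nabla_{e_i},\qquad h(m):=\gamma(D+m),\qquad \Ind[\gamma D]:=\trace\gamma|_{\Ker D}.
\]

We use the textbook facts \cite[Chapter~III, \S5]{LM} that $D$, with domain $L^2_1(E)$, is skew-adjoint, has compact resolvent, and satisfies
\begin{equation}\label{eq:elliptic}
\|u\|_1\le C(\|Du\|+\|u\|).
\end{equation}
Since $D$ anticommutes with $\gamma$, the operator $h(m)$ is self-adjoint for real $m$. Skew-adjointness of $D$ gives
\begin{equation}\label{eq:square}
\|h(m)u\|^2=\|Du\|^2+m^2\|u\|^2 .
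\end{equation}
In particular, $h(m):L^2_1(E)\to\HH$ is bijective for $m\neq0$.

\subsection{The Wilson Dirac operator}

Let $a=1/N$ with $N$ a positive integer, and assume $\sqrt n\,a\le a_0/3$. Let $\HH_a$ be the space of sections of $E$ over the lattice $T^n_a=a\Z^n/\Z^n$, with $\|v\|^2=a^n\sum_z|v(z)|^2$. For $e\in B$ put
\[
(U_ev)(z):=U(z,z+ae)\,v(z+ae),\qquad \nabla^a_e:=\frac{U_e-1}{a}.
\]
Each $U_e$ is unitary, and $U_e^*=U_{-e}$. With $c_{\pm e_i}:=\pm c_i$, the Wilson Dirac operator is
\[
D_{W,a}:=D_a+W,\qquad D_a:=\frac12\sum_{e\in B}c_e\nabla^a_e,\qquad W:=-\frac12\sum_{e\in B}\nabla^a_e .
\]
The operator $D_a$ is skew-adjoint and anticommutes with $\gamma$. The Wilson term $W$ is self-adjoint and commutes with $\gamma$. Hence
\[
h_a(m):=\gamma(D_{W,a}+m)
\]
is Hermitian. Let $P_e$ be the orthogonal projection $(1-c_e)/2$. Since $\nabla_{-e}=-\nabla_e$, the lattice and continuum operators have the same form:
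\begin{equation}\label{eq:sameform}
D_{W,a}=-\sum_{e\in B}P_e\nabla^a_e,\qquad D=-\sum_{e\in B}P_e\nabla_e .
\end{equation}

\subsection{An estimate for the link variables}

The geometry enters through the usual bound on the holonomy of a small triangle (compare \cite[Lemma~3.4]{AFFMOY}).

\begin{lemma}\label{lem:link}
If $|x-y|,|y-z|\le a_0/3$, then
\begin{equation}\label{eq:triangle}
|U(x,z)-U(x,y)U(y,z)|\le C|x-y|\,|y-z|.
\end{equation}
If $u$ is a smooth section and $\partial_e$ is the derivative in $y$ in the direction $e\in B$, then
\begin{equation}\label{eq:derivative}
\big|\partial_e[U(x,y)u(y)]-U(x,y)\nabla_eu(y)\big|\le C|x-y|\,|u(y)|.
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $\Phi_y(p,q)=U(y,y+p)U(y+p,y+q)U(y+q,y)-1$ of $E_y$ is smooth in $(y,p,q)$ and vanishes if $p=0$ or $q=0$. Hence
\[
\Phi_y(p,q)=\int_0^1\!\!\int_0^1\partial_s\partial_{s'}\Phi_y(sp,s'q)\,ds\,ds'=O(|p||q|)
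\]
uniformly for $y\in T^n$ and $|p|,|q|\le a_0/3$. Taking $p=x-y$ and $q=z-y$ gives \eqref{eq:triangle}. For \eqref{eq:derivative}, apply \eqref{eq:triangle} with $z=y+se$ to the vector $u(z)$, divide by $|s|$, and let $s\to0$.
\end{proof}

\subsection{Main theorem}

Given a linear map $f_a:\HH_a\to\HH$ and $(m,t)\in\R^2$, the combined operator on $\HH_a\oplus L^2_1(E)$ is
\[
\Hc(m,t):=\begin{pmatrix}-h_a(m)&tf_a^*\\ tf_a&h(m)\end{pmatrix}.
\]

\begin{theorem}\label{thm:main}
There are linear maps $f_a:\HH_a\to\HH$ and a constant $\varepsilon_0>0$, depending only on the continuum data, such that $\Ker\Hc(m,t)=\{0\}$ whenever
\[
r:=\sqrt{m^2+t^2}>0\qquad\text{and}\qquad a\,(r+r^{-1})\le\varepsilon_0 .
\]
In particular, for every $M>0$ and every $a\le a_1:=\varepsilon_0/(2+M+M^{-1})$, the kernel is trivial at all points of the staple $\Sigma$.
\end{theorem}

The second assertion follows from the first because $\min(1,M)\le r\le 1+M$ on $\Sigma$. It is Theorem~3.6 of \cite{AFFMOY}. That theorem asserts the existence of $f_a$, and our choice of $f_a$ differs from the one made there. The next two statements give Theorems~3.7 and~3.8 of \cite{AFFMOY}.

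\begin{theorem}[Equality in $K^1$]\label{thm:K}
For every $M>0$ and every $a\le a_1$,
\[
[(\HH,\gamma(D+m))]=[(\HH_a,\gamma(D_{W,a}+m))]\in K^1(X,A).
\]
\end{theorem}

\begin{theorem}[Index and $\eta$ invariant]\label{thm:eta}
Let $M>0$ and $a(M+M^{-1})\le\varepsilon_0$, which holds in particular for $a\le a_1$. Then $\gamma(D_{W,a}-M)$ is invertible and
\[
\Ind[\gamma D]=-\frac12\,\eta\big(\gamma(D_{W,a}-M)\big).
\]
\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{An isometry from the lattice to the continuum}

The cubes $Q_z=z+[-a/2,a/2)^n$, $z\in T^n_a$, partition the torus. We define $f=f_a$ by
\[
(fv)(x):=U(x,z)\,v(z)\qquad(x\in Q_z).
\]
This map is an isometry, and it commutes with $\gamma$ and the $c_i$. Its adjoint is the average
\[
(f^*u)(z)=a^{-n}\int_{Q_z}U(z,x)\,u(x)\,d^nx .
\]
We measure the jumps of a lattice field by
\[
J(v):=\Big(\sum_{e\in B}\|(U_e-1)v\|^2\Big)^{1/2}.
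\]
Note that the differences are not divided by $a$.

\subsection{Two properties of $f_a$}

Both inequalities below are continuous in $u\in L^2_1(E)$, so we assume in their proofs that $u$ is smooth.

\begin{proposition}[Poincar\'e inequality]\label{prop:poincare}
For $u\in L^2_1(E)$,
\[
\|u\|^2-\|f^*u\|^2\le Ca^2\|u\|_1^2 .
\]
\end{proposition}

\begin{proof}
The function $g(x)=U(z,x)u(x)$ on $Q_z$ takes values in the fixed space $E_z$ and has mean $\bar g=(f^*u)(z)$. The Poincar\'e inequality on a cube of side $a$ gives
\[
\int_{Q_z}|u|^2-a^n|\bar g|^2=\int_{Q_z}|g-\bar g|^2\le a^2\sum_i\int_{Q_z}|\partial_{e_i}g|^2 .
\]
By \eqref{eq:derivative}, $|\partial_{e_i}g|\le|\nabla_{e_i}u|+Ca|u|$. Now sum over $z$.
\end{proof}

\begin{proposition}[Integration by parts]\label{prop:parts}
For $v\in\HH_a$, $u\in L^2_1(E)$ and $m\in\R$,
\[
\big|\langle fv,h(m)u\rangle-\langle fh_a(m)v,u\rangle\big|\le C\big(J(v)+a\|v\|\big)\|u\|_1 .
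\]
\end{proposition}

\begin{proof}
Fix $e\in B$. For $|s|\le a$, the translation $(T_su)(x):=U(x,x+se)u(x+se)$ is unitary on $\HH$, with $T_s^*=T_{-s}$. By \eqref{eq:derivative}, $\|\partial_sT_su-T_s\nabla_eu\|\le Ca\|u\|$. Integrating over $-a\le s\le0$ and pairing with $fv$, we get
\begin{equation}\label{eq:ftc}
\langle fv-T_afv,u\rangle=\int_0^a\langle T_sfv,\nabla_eu\rangle\,ds+O\big(a^2\|v\|\|u\|\big).
\end{equation}

Let $x\in Q_z$ and $0\le s\le a$. Then $x+se\in Q_{z'}$, where $z'=z$ or $z'=z+ae$. For $s=a$ the second case always occurs. Using \eqref{eq:triangle} twice,
\[
(T_sfv)(x)=U(x,x+se)U(x+se,z')v(z')=U(x,z)U(z,z')v(z')+O\big(a^2|v(z')|\big).
\]
The main term is $(fv)(x)$ in the first case and $(fU_ev)(x)$ in the second. Therefore
\[
\|T_afv-fU_ev\|\le Ca^2\|v\|,\qquad \|T_sfv-fv\|\le\|(U_e-1)v\|+Ca^2\|v\| .
\]
We insert these bounds in the two sides of \eqref{eq:ftc} and divide by $a$:
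\[
\big|\langle f\nabla^a_ev,u\rangle+\langle fv,\nabla_eu\rangle\big|\le C\big(J(v)+a\|v\|\big)\|u\|_1 .
\]
Replace $u$ by $P_e\gamma u$, which does not increase $\|u\|_1$, and sum over $e\in B$. By \eqref{eq:sameform}, the expressions inside the absolute value add up to
\[
-\langle f\gamma D_{W,a}v,u\rangle-\langle fv,D\gamma u\rangle=\langle fv,h(0)u\rangle-\langle fh_a(0)v,u\rangle .
\]
This proves the claim for $m=0$. For general $m$ the mass terms cancel, since $f\gamma=\gamma f$.
\end{proof}

\subsection{Positivity of the Wilson term}

The following identity takes the place of the elliptic estimate on the lattice.

\begin{lemma}\label{lem:jump}
For every $v\in\HH_a$, we have $J(v)^2=4a\re\langle v,D_{W,a}v\rangle$.
\end{lemma}

\begin{proof}
Unitarity gives $\|(U_e-1)v\|^2=2\re\langle v,(1-U_e)v\rangle$. Summing over $e$ gives $J(v)^2=4a\langle v,Wv\rangle$, and $D_{W,a}-W$ is skew-adjoint.
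\end{proof}

\subsection{Absence of zero modes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon=a(r+r^{-1})$, so that $a$, $ar$ and $a/r$ are all at most $\varepsilon$. We assume $\varepsilon\le a_0/(3\sqrt n)<1$, and abbreviate $h=h(m)$ and $h_a=h_a(m)$.

Suppose that $(v,w)\in\Ker\Hc(m,t)$ and $\|v\|^2+\|w\|^2=1$. Then there is $u\in L^2_1(E)$ with
\begin{equation}\label{eq:zero}
w=-tu,\qquad hu=fv,\qquad h_av=-t^2f^*u .
\end{equation}
Indeed, for $t\ne0$ we take $u=-w/t$. For $t=0$ we have $m\neq0$, so $h$ is bijective and $w=0$, and we take $u=h^{-1}fv$.

\medskip\noindent
\emph{The derivative of $u$.} By \eqref{eq:zero} and \eqref{eq:square},
\[
1=\|hu\|^2+t^2\|u\|^2=\|Du\|^2+r^2\|u\|^2 .
\]
Hence \eqref{eq:elliptic} gives $\|u\|_1\le C(1+r^{-1})$.

\medskip\noindent
\emph{The jumps of $v$.} Since $f\gamma v=\gamma hu=(D+m)u$ and $D$ is skew-adjoint,
\[
\re\langle v,(D_{W,a}+m)v\rangle=\re\langle\gamma v,h_av\rangle=-t^2\re\langle(D+m)u,u\rangle=-m\|w\|^2 .
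\]
Thus $\re\langle v,D_{W,a}v\rangle=-m$, and Lemma~\ref{lem:jump} gives $J(v)^2=-4am\le4ar$.

\medskip\noindent
\emph{Conclusion.} By \eqref{eq:zero} again,
\[
\langle fv,hu\rangle-\langle fh_av,u\rangle=\|v\|^2+t^2\|f^*u\|^2=1-t^2\big(\|u\|^2-\|f^*u\|^2\big).
\]
Propositions~\ref{prop:poincare} and~\ref{prop:parts}, with the two bounds just obtained, now give
\begin{align*}
1&\le C(\sqrt{ar}+a)(1+r^{-1})+Ca^2r^2(1+r^{-1})^2\\
&=C\big(\sqrt{ar}+\sqrt{a/r}+a+a/r\big)+C(ar+a)^2\;\le\;8C\sqrt\varepsilon .
\end{align*}
This is impossible if $\varepsilon\le\varepsilon_0:=\min\{(9C)^{-2},\,a_0/(3\sqrt n)\}$.
\end{proof}

\subsection{The $K^1$ class and the $\eta$ invariant}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The operator $\Hc(0,0)$ is self-adjoint with compact resolvent, and $\Hc(m,t)-\Hc(0,0)$ is bounded, self-adjoint and linear in $(m,t)$. So $\Hc$ is a Riesz continuous family of self-adjoint Fredholm operators. It starts from $\Hc(m,0)=-h_a(m)\oplus h(m)$ and has trivial kernel on $\Sigma$. In particular $h_a(\pm M)$ is invertible, so both classes are defined, and $\Hc$ is the family $\tilde h$ required in Sec.~\ref{sec:K}.
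\end{proof}

The index formula can be read off from Theorem~\ref{thm:K} by taking spectral flows. We give instead a direct argument with a Schur complement, which involves only finite matrices.

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $K=\Ker D$. The operator $h(m)$ commutes with $\Pi$ and equals $m\gamma$ on $K$. By \eqref{eq:square} and the compactness of the resolvent, it is invertible on $K^\perp$ for every real $m$. Let $G(m)$ be this inverse, extended by zero on $K$. It is self-adjoint, and it is norm continuous in $m$ by the resolvent identity. Consider the Hermitian matrix
\[
S(m,t):=\begin{pmatrix}-h_a(m)-t^2f^*G(m)f& tf^*\\ t\,\Pi f& m\gamma\end{pmatrix}\qquad\text{on }\HH_a\oplus K .
\]
If $(v,k)\in\Ker S(m,t)$, then $(v,\,k-tG(m)fv)\in\Ker\Hc(m,t)$. By Theorem~\ref{thm:main}, $S$ is therefore invertible on the circle $m^2+t^2=M^2$, and $\eta(S)$ is constant there. At the points $(\pm M,0)$ we find that $h_a(\pm M)$ is invertible and $\eta(S)=-\eta(h_a(\pm M))\pm\Ind[\gamma D]$. Equating the two values gives
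\[
2\Ind[\gamma D]=\eta(h_a(M))-\eta(h_a(-M)).
\]
By Lemma~\ref{lem:jump}, $\re\langle v,(D_{W,a}+m)v\rangle\ge m\|v\|^2$, so $h_a(m)$ is invertible for all $m>0$. Since $h_a(m)/m\to\gamma$ as $m\to\infty$, we have $\eta(h_a(M))=\eta(\gamma|_{\HH_a})$. This is zero because $c_1\gamma c_1^{-1}=-\gamma$.
\end{proof}

\section{Relation to the overlap Dirac operator}
\label{sec:overlap}

The overlap Dirac operator \cite{Neuberger} is $D_{\rm ov}=a^{-1}[1+\gamma\sgn h_a(-M)]$, and its index is
\[
\trace\gamma\Big(1-\frac a2D_{\rm ov}\Big)=-\frac12\,\eta(h_a(-M)).
\]
Here $M=\mu/a$ is usually taken at the cutoff scale. For fixed $0<\mu<\varepsilon_0$ and small $a$, Theorem~\ref{thm:eta} applies directly and identifies this index with $\Ind[\gamma D]$. To reach the customary value $\mu=1$ one adds a known gap estimate \cite{HJL,NeubergerBound}. We recall its proof for completeness; it played no part in Sec.~\ref{sec:proof}.

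\begin{lemma}\label{lem:gap}
For $0\le M\le1/a$, we have $h_a(-M)^2\ge M^2-C$.
\end{lemma}

\begin{proof}
Put $\mu=aM$, $R_i=\frac12(U_{e_i}-U_{e_i}^*)$ and $L_i=\frac12(1-U_{e_i})^*(1-U_{e_i})\ge0$. Then $aD_{W,a}=\sum_i(c_iR_i+L_i)$ and $-R_i^2=2L_i-L_i^2$. By \eqref{eq:triangle}, $[U_e,U_{e'}]=O(a^2)$ in operator norm. Hence
\begin{align*}
a^2h_a(-M)^2&=-\sum_iR_i^2+\Big(\sum_iL_i-\mu\Big)^2+O(a^2)\\
&=\mu^2+2(1-\mu)\sum_iL_i+\sum_{i\ne j}L_iL_j+O(a^2).
\end{align*}
Each $L_iL_j$ differs by $O(a^2)$ from $\frac12(1-U_{e_i})^*L_j(1-U_{e_i})\ge0$.
\end{proof}

Fix $M_0$ with $M_0^2$ larger than the constant in Lemma~\ref{lem:gap}. Then $\eta(h_a(-M))$ is constant for $M_0\le M\le1/a$. Theorem~\ref{thm:eta} at $M=M_0$ therefore recovers the known equality \cite{Adams} between the continuum index and the overlap index at $M=1/a$, for small $a$.

\section{Summary and discussion}
\label{sec:summary}

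We have proved the main theorem of \cite{AFFMOY} by a single estimate at a fixed lattice spacing. A zero mode of the combined operator would have a continuum part controlled in $L^2_1$ and a lattice part with small jumps, and integration by parts shows that no such pair exists. The doublers are excluded only through Lemma~\ref{lem:jump}.

The proof of Theorem~\ref{thm:main} is compatible with additional symmetries. It does not use the complex structure of $E$, and $f_a$ commutes with every bundle endomorphism $\kappa$ that is intertwined by the link variables. If such a $\kappa$ anticommutes with $h(m)$ and $h_a(m)$, then $(-\kappa)\oplus\kappa$ anticommutes with $\Hc(m,t)$. So the same homotopy serves for the real versions with Clifford symmetry in \cite[Appendix~A]{AFFMOY}.

We used a constant mass in \eqref{eq:square} and in the computation of the jumps. It would be interesting to adapt the argument to the domain-wall masses of \cite{APS} and to the operators on curved manifolds introduced in \cite{FM}.

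\end{document}
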